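\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wn}[1]{[\![#1]\!]}

\title[Sharp dimension-free regularity near $p=2$]{Sharp dimension-free regularity of $p$-harmonic functions near $p=2$}
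\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $\eps_0>0$ such that, for $2<p<2+\eps_0$, the planar exponent of Iwaniec and Manfredi is the optimal gradient H\"older exponent of $p$-harmonic functions in all dimensions at once. The exponent is attained, and the estimate holds with an absolute constant on balls of radius $\sqrt d$. The same exponent is optimal for the normalized parabolic $p$-Laplace equation. Below $p=2$ the answer depends on the dimension: for even $d$, the optimal order of vanishing of the gradient at a critical point is $1+\frac{2}{d+2}(2-p)+o(2-p)$. The proofs use maximal regularity for the Ornstein--Uhlenbeck operator, stability of the planar solutions, and a gap estimate with an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}
We study the best H\"older exponent for the gradient of weak solutions $u\in W^{1,p}(B_1)$ of
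\begin{equation}\label{eq-plaplace}
\Delta_pu=0\quad\text{in $B_1\subset\R^d$},\qquad d\ge2,
\end{equation}
and its dependence on $d$. These functions are locally of class $C^{1,\alpha}$ for some $\alpha>0$; see \cite{Ura68,DB83,Lew83}. For $p>2$, write $\alpha_{\mathrm{opt}}(d,p)$ for the supremum of the admissible exponents. The question is tied to the equation $-\Delta_pu=f\in L^\infty$. Ara\'ujo--Teixeira--Urbano \cite{ATU17,ATU18} showed that a uniform estimate for \eqref{eq-plaplace} with any exponent above $1/(p-1)$ implies the $C^{p'}$-regularity conjecture, that is, $C^{1,1/(p-1)}$ regularity for bounded $f$.

Iwaniec--Manfredi \cite{IM89} proved that $\alpha_{\mathrm{opt}}(2,p)$ equals
\begin{equation}\label{eq-alpha}
\alpha^*\coloneqq\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}=1-\frac{p-2}{2}+O\big((p-2)^2\big).
\end{equation}
Adding dummy variables gives $\alpha_{\mathrm{opt}}(d,p)\le\alpha^*$. The strongest statement one can hope for is therefore the following, which is posed as a question in \cite{Oh26}.

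\begin{conjecture}[Planar optimality]\label{conj}
If $p>2$, then $\alpha_{\mathrm{opt}}(d,p)=\alpha^*$ for all $d\ge2$.
\end{conjecture}

Lee--Lee \cite{LL26} obtained the exponent $\frac1{p-1}+c(p-2)$ for each $c<1/2$ and $2<p<2+\eps_{d,c}$. This proved the $C^{p'}$-regularity conjecture near $p=2$ and identified the first-order term of $\alpha_{\mathrm{opt}}(d,p)$. Large $p$ was treated by Ma--Wang--Zhu \cite{MWZ26}, and explicit ranges in low dimensions by Behn--Diening--Nowak \cite{BDN26}. Lee--Oh \cite{LO26} then proved the $C^{p'}$-regularity conjecture for all $p>2$ and all $d$, with computer assistance. They obtain the exponent $(1+c_0\min\{p-2,1\})/(p-1)$ for \eqref{eq-plaplace}, where $c_0>0$ is absolute but not explicit, and their constant comes from a compactness argument.

The work closest to ours is that of Oh \cite{Oh26}, who reached the exponent $\alpha^*$ for $2<p<2+\eps(d)$. There the interval and the constant both depend on $d$, so the interval might shrink to nothing as $d\to\infty$. As far as we know, the assertion of Conjecture~\ref{conj} had not been established for any single value of $p>2$.

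Our first theorem establishes it on an interval of values of $p$.

\begin{theorem}[Sharp dimension-free estimate]\label{thm-main}
There are absolute constants $\eps_0>0$ and $C>0$ with the following property. If $d\ge2$, $p\in(2,2+\eps_0)$, and $u$ is $p$-harmonic in $B_1\subset\R^d$, then $u\in C^{1,\alpha^*}_{\mathrm{loc}}(B_1)$ and
\begin{equation}\label{eq-main}
[Du]_{C^{0,\alpha^*}(B_{1/2})}\le C\,d^{\alpha^*/2}\,\|Du\|_{L^\infty(B_1)}.
\end{equation}
\end{theorem}

After scaling, \eqref{eq-main} is an estimate on $B_{\sqrt d}$ with an absolute constant. The classical Lipschitz bound lets one replace its right-hand side by $C(d,p)\|u\|_{L^\infty(B_1)}$. In view of \eqref{eq-alpha}, we obtain the following.

\begin{corollary}\label{cor-opt}
For $p\in(2,2+\eps_0)$ we have $\alpha_{\mathrm{opt}}(d,p)=\alpha^*$ for all $d\geq2$. In particular, the threshold $\eps_{d,c}$ in \cite[Theorem~1.3]{LL26} can be chosen independently of $d$, and the limit in \cite[Corollary~1.4]{LL26} is uniform in $d$.
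\end{corollary}

Our second theorem shows that this independence of the dimension is special to $p>2$. Following \cite{BDN26}, let $\alpha_{\mathrm{crit}}(d,p)$ be the supremum of all $\alpha>0$ such that every $p$-harmonic function satisfies $|Du(x)|=O(|x-x_0|^\alpha)$ at each of its critical points $x_0$. In the range of Theorem~\ref{thm-main}, this number equals $\alpha^*$.

\begin{theorem}[Asymptotics below $p=2$]\label{thm-singular}
For every $d\ge2$,
\begin{equation*}
\frac{2}{d+2}\le\liminf_{p\to2^-}\frac{\alpha_{\mathrm{crit}}(d,p)-1}{2-p}\le\limsup_{p\to2^-}\frac{\alpha_{\mathrm{crit}}(d,p)-1}{2-p}\le\frac{1}{\lfloor d/2\rfloor+1}.
\end{equation*}
In particular, the limit exists and equals $2/(d+2)$ when $d$ is even.
\end{theorem}

Examples showing that the planar rate fails for $d\ge3$ and $p<2$ close to $2$ are due to Kauranen--Siltakoski \cite{KS26}. Our results fall short in two respects. We do not compute $\eps_0$, and Conjecture~\ref{conj} remains open for $p\ge2+\eps_0$. Also, we do not determine the limit in Theorem~\ref{thm-singular} for odd $d$.\\

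The proof of Theorem~\ref{thm-main} uses no compactness. We follow the Gaussian averages $a(t)$ of the rescaled gradient and $A(t)$ of the Hessian at the scale $e^t$, and we show that $\|A(t)\|_{\mathrm{op}}\le Ce^{(\alpha^*-1)t}$. Put $\eps=p-2$.

\medskip
\noindent\textit{Step 1: Quadratic approximation.} In Gaussian variables, which we take from \cite{LO26}, the equation becomes an evolution equation for the Ornstein--Uhlenbeck operator. Maximal regularity in $L^{3/2}$ shows that the solution is quadratic up to an error of order $\eps\|A\|_{\mathrm{op}}$. The operator norm appears here, so matrices of large rank cause no loss; see Lemma~\ref{lem-quadratic}.

\medskip
\noindent\textit{Step 2: Planar stability.} If $A$ is close to a planar trace-free matrix, we compare with an exact planar solution. The term that is linear in the distance cancels; see Lemma~\ref{lem-planar}. The cancellation under a rotation by $\pi/2$, and the use of Hardy's inequality with an exponent below $2$, are ideas of \cite{Oh26}.

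\medskip
\noindent\textit{Step 3: Uniform gap.} For all other $A$, the first-order term in $\eps$ is strictly better than in the plane. An inequality of this type was found in \cite{LL26}, and a quantitative version with a constant depending on $d$ in \cite{Oh26}. Proposition~\ref{prop-gap} gives an absolute constant, without assuming $\tr A=0$.

\medskip
\noindent\textit{Step 4: Iteration.} We combine the three steps through a quantity modelled on one in \cite{Oh26}, with a correction involving $a$. The correction lets us treat critical and non-critical points together. It replaces the usual appeal to Schauder theory, whose constants depend on $d$.\\

These steps never use that $A$ is almost trace-free. They therefore also apply to the normalized parabolic equation, for which Jin--Silvestre \cite{JS17} proved gradient estimates with an unspecified exponent. Let $Q_r=B_r\times(-r^2,0]$.

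\begin{theorem}[Normalized parabolic equation]\label{thm-parabolic}
Let $d\ge2$ and $p\in(2,2+\eps_0)$. Every bounded continuous viscosity solution of $u_\tau=|Du|^{2-p}\Delta_pu$ in $Q_1$ satisfies
\begin{equation*}
\sup_{-1/4<\tau\le0}\,[Du(\cdot,\tau)]_{C^{0,\alpha^*}(B_{1/2})}\le C(d,p)\|u\|_{L^\infty(Q_1)}.
\end{equation*}
\end{theorem}

Stationary planar solutions show that this exponent is optimal as well.

\bigskip

Section~\ref{sec-prelim} collects the Gaussian estimates and fixes the normalization. Sections~\ref{sec-quadratic}, \ref{sec-planar} and \ref{sec-gap} carry out the first three steps. The iteration and the proofs of the theorems are in Section~\ref{sec-proof}. Appendix~\ref{sec-appendix} contains the sharp matrix inequality behind Theorem~\ref{thm-singular}.

\section{Preliminaries}\label{sec-prelim}
Unless stated otherwise, $C$ and $c$ are positive absolute constants. We write $\eps=p-2$ and assume that $|\eps|$ is smaller than an absolute constant. For $\eps>0$ we put
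\begin{equation*}
\delta\coloneqq1-\alpha^*=\eps/2+O(\eps^2),\qquad\text{so that}\qquad 3/4\le e^{-\delta}\le1-\eps/4.
\end{equation*}
For a matrix $B$, $|B|$ is the Hilbert--Schmidt norm and $P_B(x)=\frac12x\cdot Bx$.

Let $\Prob$ be the standard Gaussian measure on $\R^n$ and $\E$ the corresponding mean. We set
\begin{equation*}
\|f\|=(\E|f|^{3/2})^{2/3},\qquad \|f\|_*=\|Df\|+\|D^2f\|,\qquad \cL=-\Delta+x\cdot D,
\end{equation*}
and
\begin{equation*}
\Pi_1f=\E[fx]=\E[Df],\qquad \Pi_2f=\E[f(x\otimes x-I)]=\E[D^2f].
\end{equation*}
Then $\Pi_k\cL=k\Pi_k$ for $k=1,2$. Let $Q$ be the projection that removes the Hermite components of degree at most two. Thus $f-Qf=\Pi_1f\cdot x+P_{\Pi_2f}$ up to a constant.

\begin{thmletter}\label{thm-gauss}
The following estimates hold with constants independent of $n$ and $T$.
\begin{enumerate}[(a)]
\item $|\Pi_1f|+|\Pi_2f|+\|Qf\|\le C\|f-\E f\|$, and $(\E|Bx|^k)^{1/k}\le C_k|B|$ for $1\le k<\infty$.
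\item $\|f-\E f\|\le C\|Df\|$ and $\|f\|_*\le C\|\cL f\|$.
\item $\|e^{-s\cL}Qf\|\le Ce^{-3s}\|f\|$ for $s\ge0$.
\item If $\partial_sw+\cL w=h$ on $(0,T)$ and $w(0)=0$, then $\int_0^T\|\cL w\|^{3/2}\,ds\le C\int_0^T\|h\|^{3/2}\,ds$.
\end{enumerate}
\end{thmletter}

Parts (a) and (c) follow from hypercontractivity, and (b) consists of the inequalities of Poincar\'e and Meyer; see \cite[Sections~1.4 and 1.5]{Nua06}. Part (d) is Lamberton's maximal regularity theorem \cite{Lam87} for symmetric Markov semigroups. All four hold for the Gaussian measure on $\R^{\mathbb N}$, which is why the constants do not depend on $n$.

We also use, for $x'=(x_1,x_2)$,
\begin{equation}\label{eq-hardy}
\big\||h|/|x'|\big\|\le C(\|h\|+\|Dh\|).
\end{equation}
To see this, apply Hardy's inequality with the exponent $3/2<2$ on the disc $\{|x'|<1\}$, where the Gaussian density of $x'$ is comparable to $1$, and integrate in the other variables.\\

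A function $u$ on $B_{6\sqrt d}\times(-1,0]\subset\R^d\times\R$ is called a \emph{normalized solution} if $u$ and $Du$ are continuous, $u_\tau,D^2u\in L^2_{\mathrm{loc}}$,
\begin{equation*}
|u|\le6\sqrt d,\qquad|Du|\le1,
\end{equation*}
and there is a measurable field of unit vectors $\nu$ such that
\begin{equation}\label{eq-normalized}
Du=|Du|\nu,\qquad u_\tau=\Delta u+\eps\,\nu\cdot D^2u\,\nu\qquad\text{a.e.}
\end{equation}
For $1<p<3$, $p$-harmonic functions belong to $W^{2,2}_{\mathrm{loc}}$ by \cite{MW88}. They are smooth where $Du\ne0$, and $D^2u=0$ a.e.\ on $\{Du=0\}$. Hence they are time-independent solutions of \eqref{eq-normalized}.

Fix a radial cutoff $\zeta$, supported in $B_{5\sqrt d}$ and equal to $1$ on $B_{3\sqrt d}$, with $|D\zeta|\le C/\sqrt d$ and $\|D^2\zeta\|_{\mathrm{op}}\le C/d$. Put $v=\zeta u$, and extend $\nu$ by a constant unit vector. Then $|Dv|\le C$. The function $v_\tau-\Delta v-\eps\,\nu\cdot D^2v\,\nu$ vanishes in $B_{3\sqrt d}$ and is bounded by $C\sqrt d$.

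For a center $y\in B_1$ and $t\le0$, define
\begin{equation*}
U(t,x)=e^{-2t}v\big(y+e^tx,-\tfrac12e^{2t}\big),\qquad S=\nu\cdot D^2U\,\nu,
\end{equation*}
where $\nu$ is evaluated at the same point as $v$. The chain rule gives
\begin{equation}\label{eq-U}
\partial_tU=(\cL-2)U-\eps S-F,\qquad |F|\le C\sqrt d,\qquad |DU|\le Ce^{-t}.
\end{equation}
On $\Omega_t=\{|x|\le2\sqrt d\,e^{-t}\}$ we have $F=0$ and $DU=|DU|\nu$. Since $\E e^{|x|^2/4}=2^{d/2}$, we get $\Prob(\Omega_t^c)\le\exp(-\frac d2e^{-2t})$, and so
\begin{equation}\label{eq-tail}
\|F(t)\|+\Prob(\Omega_t^c)^{1/3}\le Ce^t.
\end{equation}
From now on we regard these objects as functions on $\R^n$, $n=d+1$, that do not depend on the last variable. We set
\begin{equation*}
a(t)=\Pi_1U(t),\qquad A(t)=\Pi_2U(t).
\end{equation*}
Then $0$ is an eigenvalue of $A(t)$, and $|A(t)|\le Ce^{-t}$ by Theorem~\ref{thm-gauss}.\\

Let $A$ be a symmetric matrix with largest eigenvalue $\lambda_1$ and smallest eigenvalue $\lambda_2$. We define
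\begin{equation*}
R(A)=\tfrac12(\lambda_1-\lambda_2),\qquad
\cD(A)=\min\big\{|A-\rho(e\otimes e-f\otimes f)|:\rho\ge0,\ e,f\text{ orthonormal}\big\}.
\end{equation*}
Both functions are $1$-Lipschitz. If $0$ is an eigenvalue, then $R\le\|A\|_{\mathrm{op}}\le2R$. In \emph{adapted coordinates}, that is, in an orthonormal eigenbasis with $Ae_j=\lambda_je_j$, the minimum is attained at $H=R(e_1\otimes e_1-e_2\otimes e_2)$, as one sees by expanding the square. Thus
\begin{equation}\label{eq-E}
E\coloneqq A-H=\operatorname{diag}(b,b,\lambda_3,\dots,\lambda_n),\qquad b=\tfrac12(\lambda_1+\lambda_2),\qquad|E|=\cD.
\end{equation}
We write $q_A(\xi)=\xi\cdot A\xi/|\xi|^2$ and $N_A(x)=q_A(Ax)$, with $q_A(0)=0$.

We finish by recalling the planar solution; see \cite{Aro86,IM89,Oh26}.

\begin{lemma}\label{lem-star}
For small $\eps>0$ there is a $p$-harmonic function $U_\star$ on $\R^2$, homogeneous of degree $2-\delta$, that is even in each variable, changes sign under the rotation by $\pi/2$, and satisfies
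\begin{equation*}
c|x|^{1-\delta}\le|DU_\star|\le C|x|^{1-\delta},\qquad|D^2U_\star|\le C|x|^{-\delta},\qquad\Pi_2U_\star=\operatorname{diag}(1,-1).
\end{equation*}
\end{lemma}

\begin{proof}
The number $m=1+1/\alpha^*$ solves $m(m-1)=(p-1)(4-m)$. Hence $\phi(\xi)=\frac1m|\xi|^{m-2}(\xi_1^2-\xi_2^2)$ satisfies
\begin{equation*}
\phi_{\rho\rho}+(p-1)\big(\rho^{-1}\phi_\rho+\rho^{-2}\phi_{\theta\theta}\big)=0
\end{equation*}
in polar coordinates. As $\eps\to0$, $\phi$ converges smoothly to $\frac12(\xi_1^2-\xi_2^2)$ near the unit circle. By homogeneity, $D\phi$ is therefore a diffeomorphism of $\R^2\setminus\{0\}$.

The Legendre transform $\phi^*$ of $\phi$ has degree $1+\alpha^*$, inherits the symmetries of $\phi$, and obeys the stated bounds. Since $D^2\phi^*=(D^2\phi)^{-1}$, the displayed equation says that $\Delta_p\phi^*=0$ away from the origin. The origin is removable because the flux is continuous. By symmetry $\Pi_2\phi^*=\kappa\operatorname{diag}(1,-1)$, and $\kappa\to1$ as $\eps\to0$. We take $U_\star=\phi^*/\kappa$.
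\end{proof}

\section{Quadratic approximation}\label{sec-quadratic}
Fix $t\le-2$ and put $T=-t$. For functions of $(s,x)\in(0,T)\times\R^n$, let
\begin{equation*}
\wn{f}=\Big(\int_0^T\big(\omega(s)\|f(s)\|\big)^{3/2}ds\Big)^{2/3},\qquad\omega(s)=e^{-s/2}\min\{1,T-s\},
\end{equation*}
and $\wn f_*=\wn{Df}+\wn{D^2f}$. Note that $\int_0^1\|f\|\,ds\le C\wn f$ and $\wn{e^{t+s}}\le Ce^{t/2}$.

\begin{lemma}\label{lem-linear}
Suppose that $Y$, $\partial_sY$, $DY$ and $D^2Y$ belong to $L^{3/2}(ds\,d\Prob)$ and that $\partial_sY=(\cL-2)Y+f$. Set $Y^0(s,x)=e^{-s}\,\Pi_1Y(0)\cdot x+P_{\Pi_2Y(0)}(x)$. Then
\begin{equation}\label{eq-low}
\Pi_1(Y-Y^0)(s)=\int_0^se^{r-s}\,\Pi_1f(r)\,dr,\qquad\Pi_2(Y-Y^0)(s)=\int_0^s\Pi_2f(r)\,dr,
\end{equation}
and
\begin{equation*}
\wn{Y-Y^0}_*\le C\wn f+Ce^{t/2}\sup_{T-1\le s\le T}\|QY(s)\|.
\end{equation*}
\end{lemma}

\begin{proof}
Applying $\Pi_1$ and $\Pi_2$ to the equation gives \eqref{eq-low}. We have $\omega(s)\le e^{-(s-r)/2}\omega(r)$ for $r\le s$. Hence Theorem~\ref{thm-gauss}(a) and Young's inequality give $\wn{(I-Q)(Y-Y^0)}_*\le C\wn f$.

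It remains to estimate $Q(Y-Y^0)=QY$. The function $w=\omega QY$ vanishes at $s=T$ and solves
\begin{equation*}
\partial_sw=(\cL-\tfrac52)w+h,\qquad h=\omega Qf-\mathbf 1_{\{s>T-1\}}e^{-s/2}QY.
\end{equation*}
Therefore $w(s)=-\int_s^Te^{-(r-s)(\cL-5/2)}h(r)\,dr$. Since $h=Qh$, part (c) of Theorem~\ref{thm-gauss} bounds $w$ by $Ch$ in $L^{3/2}(ds\,d\Prob)$. Part (d), applied in reversed time with the right-hand side $\frac52w-h$, gives the same bound for $\cL w$. We conclude by part (b).
\end{proof}

In the rest of the paper, $a$, $A$, $R$ and $\cD$ denote values at the time $t$, while $a^+$ and $A^+$ denote values at $t+1$. The functions $U$, $S$, $F$ and the set $\Omega$ are taken at the time $t+s$. The errors caused by the cutoff are measured by
\begin{equation*}
\sigma\coloneqq e^{t/2}(1+R).
\end{equation*}

\begin{lemma}[Quadratic approximation]\label{lem-quadratic}
The function $Z=U-e^{-s}a\cdot x-P_A$ satisfies
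\begin{equation}\label{eq-Z}
\wn Z_*\le C(|\eps|R+\sigma).
\end{equation}
Moreover, the following hold for all $\theta\in(0,1)$ and $K\ge1$:
\begin{enumerate}[(i)]
\item $|A^+-A|+|a^+-e^{-1}a|\le C(|\eps|R+\sigma)$;
\item $|A^+-A+\eps\Pi_2N_A|\le C|\eps|\big(\theta^{2/3}R+\theta^{-1}(|\eps|R+|a|)\big)+C\theta^{-1}\sigma$;
\item if $|a|\ge KR$, then $|A^+-A|\le C|\eps|R\big(\theta^{2/3}+\theta^{-1}|\eps|+K^{-1}\big)+C\theta^{-1}\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-linear} to \eqref{eq-U}. We have $|S|\le2R+|D^2Z|$ and $\wn F\le C\sigma$. For $s\ge T-1$ we also have $\|QU\|\le C\|DU\|\le C$. Hence
\begin{equation*}
\wn Z_*\le C|\eps|(R+\wn Z_*)+C\sigma.
\end{equation*}
The left-hand side is finite, so \eqref{eq-Z} follows for small $|\eps|$. Then \eqref{eq-low} gives (i). If $R=0$, then (ii) and (iii) follow from (i), so we assume $R>0$.

Let $\xi=\xi_0+Ax$, where $\xi_0$ does not depend on $x$. The component of $\xi$ along a suitable eigenvector of $A$ is Gaussian with standard deviation at least $R$. Thus $\Prob(|\xi|\le\theta R)\le\theta$. On $\Omega$ we have
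\begin{equation*}
|S-q_A(\xi)|\le|D^2Z|+CR\min\{1,|DU-\xi|/|\xi|\},
\end{equation*}
and elsewhere $|S-q_A(\xi)|\le|D^2Z|+4R$. By \eqref{eq-tail}, it follows that
\begin{equation}\label{eq-S}
\|S-q_A(\xi)\|\le\|D^2Z\|+C\theta^{2/3}R+C\theta^{-1}\|DU-\xi\|+CRe^{t+s}.
\end{equation}
Recall from \eqref{eq-low} that $A^+-A=-\int_0^1\Pi_2(\eps S+F)\,ds$. The choice $\xi_0=0$ in \eqref{eq-S}, together with \eqref{eq-Z}, proves (ii).

For (iii) we choose $\xi_0=e^{-s}a$, so that $DU-\xi=DZ$. It is then enough to show that $|\Pi_2[q_A(\xi)]|\le CR/K$ for $0\le s\le1$. The function
\begin{equation*}
g(x)=\frac{\xi\cdot A\xi}{\max\{|\xi|,KR/6\}^2}
\end{equation*}
has Lipschitz constant at most $CR/K$. Hence $|\Pi_2g|\le CR/K$ by Theorem~\ref{thm-gauss}(a), (b). The component of $\xi$ along $a$ has mean at least $KR/3$ and variance at most $4R^2$. Chebyshev's inequality gives $\Prob(|\xi|<KR/6)\le CK^{-2}$, and so $\|g-q_A(\xi)\|\le CRK^{-4/3}$.
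\end{proof}

\section{Planar stability}\label{sec-planar}
Near the planar matrices, the error in Lemma~\ref{lem-quadratic}(ii) is too large to identify the exponent. We now replace it by an error that is small compared with $\eps\cD$.

\begin{lemma}[Planar stability]\label{lem-planar}
Let $\eps>0$, $R>0$ and $\cD\le R$, and write $A=H+E$ as in \eqref{eq-E}. Then
\begin{align}
|a^+-e^{-1}a|&\le C\eps(|a|+\cD)+C\sigma,\label{eq-planar-a}\\
|A^+-e^{-\delta}H-E|&\le C\eps\big((\cD/R)^{1/6}\cD+\eps\cD+|a|\big)+C\sigma.\label{eq-planar-A}
\end{align}
\end{lemma}

\begin{proof}
We use adapted coordinates. Put
\begin{equation*}
V(s,x)=e^{-\delta s}R\,U_\star(x'),\qquad\Phi(\xi)=\frac{\xi\otimes\xi}{|\xi|^2},\qquad\Phi_0=\Phi(DV),\qquad S_V=\Phi_0:D^2V.
\end{equation*}
By Lemma~\ref{lem-star}, $\partial_sV=(\cL-2)V-\eps S_V$, $\Pi_1V=0$ and $\Pi_2V=e^{-\delta s}H$. Hence $Y=U-V$ solves
\begin{equation*}
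\partial_sY=(\cL-2)Y-\eps(S-S_V)-F,
\end{equation*}
and $Y^0=e^{-s}a\cdot x+P_E$. Let $z=|DY|/|DV|$. Since $\Phi$ is homogeneous of degree zero, on $\Omega$ we have
\begin{equation}\label{eq-Phi}
|\nu\otimes\nu-\Phi_0|\le C\min\{1,z\},\qquad|\nu\otimes\nu-\Phi_0-\Phi'(DV)DY|\le C\min\{z,z^2\}.
\end{equation}

\medskip
\noindent\textit{A Lipschitz bound.} We write
\begin{equation*}
S-S_V=\nu\cdot D^2Y\nu+(\nu\otimes\nu-\Phi_0):D^2V
\end{equation*}
and use $|D^2V|\le C|DV|/|x'|$. This gives
\begin{equation*}
|S-S_V|\le|D^2Y|+C|DY|/|x'|+C|D^2V|\mathbf 1_{\Omega^c}.
\end{equation*}
The $L^3(\Prob)$ norm of $D^2V$ is at most $CR$. Thus \eqref{eq-hardy}, \eqref{eq-tail} and H\"older's inequality yield
\begin{equation*}
\|S-S_V\|\le C\|Y\|_*+CRe^{t+s}.
\end{equation*}
Also $\wn{Y^0}_*\le C(|a|+\cD)$, and $\|QY\|\le C(1+R)$ for $s\ge T-1$. Applying Lemma~\ref{lem-linear} and absorbing the term $C\eps\wn{Y-Y^0}_*$, we find
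\begin{equation}\label{eq-Y}
\wn{Y-Y^0}_*\le C\eps(|a|+\cD)+C\sigma,\qquad\wn{S-S_V}\le C(|a|+\cD+\sigma).
\end{equation}
Now \eqref{eq-low} proves \eqref{eq-planar-a}, and it also gives
\begin{equation}\label{eq-Aplus}
A^+-e^{-\delta}H-E=-\int_0^1\Pi_2\big(\eps(S-S_V)+F\big)\,ds.
\end{equation}

\medskip
\noindent\textit{The linear term.} The part of $S-S_V$ that is linear in $E$ is
\begin{equation*}
L\coloneqq\Phi_0:E+\big(\Phi'(DV)Ex\big):D^2V=b+2b\,\frac{(I-\Phi_0)x'\cdot D^2V\,DV}{|DV|^2}.
\end{equation*}
The second equality holds because $V$ depends only on $x'$. So $L$ is a function of $x'$, it is homogeneous of degree zero, and $|L|\le C\cD$. It is invariant under the rotation by $\pi/2$, because this rotation changes $V$ into $-V$.

It follows that $L$ is orthogonal to $x_1^2-x_2^2$ and to $x_1x_2$. It is orthogonal to $|x'|^2-2$, since the length and the direction of $x'$ are independent. It is orthogonal to $x_jx_k-\delta_{jk}$ for $j\ge3$, again by independence. Therefore
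\begin{equation}\label{eq-cancel}
\Pi_2L=0.
\end{equation}

\medskip
\noindent\textit{The remainder.} Let $0\le s\le1$. Put $Y_1=Y-P_E$, $z_0=|Ex|/|DV|$ and $z_1=|DY_1|/|DV|$. Then
\begin{align*}
S-S_V-L={}&\nu\cdot D^2Y_1\nu+(\nu\otimes\nu-\Phi_0):E+\big(\Phi'(DV)DY_1\big):D^2V\\
&+\big(\nu\otimes\nu-\Phi_0-\Phi'(DV)DY\big):D^2V.
\end{align*}
Since $z\le z_0+z_1$, we have $\min\{1,z\}\le z_1+z_0^{1/6}$ and $\min\{z,z^2\}\le C(z_1+z_0^{7/6})$. We insert these bounds in \eqref{eq-Phi} and use $\cD\le R$ and $|DV|\ge cR|x'|^{1-\delta}$. On $\Omega$ this gives
\begin{equation*}
|S-S_V-L|\le|D^2Y_1|+C\big(1+|x'|^{-1}\big)|DY_1|+CR^{-1/6}\big(\cD|Ex|^{1/6}+|Ex|^{7/6}\big)\big(1+|x'|^{-7/6}\big).
\end{equation*}
The function $|x'|^{-7/6}$ belongs to $L^k(\Prob)$ for every $k<12/7$, and $3/2<12/7$. By H\"older's inequality and Theorem~\ref{thm-gauss}(a), the last term has norm at most $C(\cD/R)^{1/6}\cD$. Outside $\Omega$ we use the bound $|S-S_V-L|\le|D^2Y_1|+C\cD+C|D^2V|$. Together with \eqref{eq-hardy} and \eqref{eq-tail}, we obtain
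\begin{equation*}
\|S-S_V-L\|\le C\|Y_1\|_*+C(\cD/R)^{1/6}\cD+CRe^t.
\end{equation*}
Finally, $Y_1=e^{-s}a\cdot x+(Y-Y^0)$, so \eqref{eq-Y} gives $\int_0^1\|Y_1\|_*\,ds\le C(|a|+\eps\cD+\sigma)$. Combining this with \eqref{eq-Aplus} and \eqref{eq-cancel} proves \eqref{eq-planar-A}.
\end{proof}

\section{Uniform gap}\label{sec-gap}
The next inequality controls the term $\Pi_2N_A$ in Lemma~\ref{lem-quadratic}(ii). The identity \eqref{eq-swap} in its proof is taken from \cite[Lemma~2.2]{Oh26}. We keep a term in the denominator that is discarded there, and this is what allows us to drop the condition $\tr A=0$.

\begin{proposition}[Uniform gap]\label{prop-gap}
There is an absolute constant $c_0>0$ with the following property. If $A\ne0$ is symmetric and $\lambda_1\ge0\ge\lambda_2$, then in adapted coordinates
\begin{equation*}
\E\big[(x_1^2-x_2^2)N_A\big]\le R\big(1-c_0\min\{1,\cD^2/R^2\}\big).
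\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $R=1$. Replacing $A$ by $-A$ and exchanging $x_1$ with $x_2$ does not change the left-hand side. So we may also assume that $\lambda_1=1+b$ and $\lambda_2=-1+b$ with $0\le b\le1$. Put $\rho=|x'|$, $\vartheta=x_1^2/\rho^2$, and
\begin{equation*}
M=\sum_{j\ge3}\lambda_j^2x_j^2,\qquad M'=\sum_{j\ge3}(\lambda_j-\lambda_2)\lambda_j^2x_j^2\ge0,\qquad X_i=\lambda_i^2\rho^2+M\quad(i=1,2).
\end{equation*}
Then $X_1-X_2=4b\rho^2\ge0$. With $\rho,x_3,\dots,x_n$ fixed, $N_A$ is the following function of $\vartheta$:
\begin{equation*}
N(\vartheta)=\lambda_2+\frac{2\lambda_1^2\rho^2\vartheta+M'}{X_1\vartheta+X_2(1-\vartheta)}.
\end{equation*}
Subtracting two such fractions gives
\begin{equation}\label{eq-swap}
N(\vartheta)-N(1-\vartheta)=(2\vartheta-1)\,\frac{2\lambda_1^2\rho^2X_2-M'(X_1-X_2)}{X_1X_2+(X_1-X_2)^2\vartheta(1-\vartheta)}.
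\end{equation}
Exchanging $x_1$ and $x_2$ preserves $\Prob$ and sends $\vartheta$ to $1-\vartheta$. Since $M'(X_1-X_2)\ge0$, we get
\begin{equation*}
\E\big[(x_1^2-x_2^2)N_A\big]\le\E\big[\rho^2(2\vartheta-1)^2h\big],\qquad
h=\frac{\lambda_1^2\rho^2}{X_1}\cdot\frac{X_1X_2}{X_1X_2+(X_1-X_2)^2\vartheta(1-\vartheta)}.
\end{equation*}
Both factors of $h$ lie in $[0,1]$, and $\E[\rho^2(2\vartheta-1)^2]=1$. It therefore suffices to bound $\E[\rho^2(2\vartheta-1)^2(1-h)]$ from below.

Consider the event $\{1\le\rho\le2,\ 1/8\le\vartheta\le1/4\}$. Its probability is an absolute constant, and it is independent of $M$. On this event, the first factor of $h$ gives $1-h\ge M/(16+M)$. If $M\le1$, then $X_1X_2\le17^2$, and the second factor gives $1-h\ge cb^2$. In all cases,
\begin{equation*}
1-h\ge c\big(b^2+\min\{1,M\}\big).
\end{equation*}
Since $\E M^2\le3(\E M)^2$, the Paley--Zygmund inequality yields $\Prob(M\ge\frac12\E M)\ge\frac1{12}$. Hence $\E\min\{1,M\}\ge c\min\{1,\E M\}$. The claim follows because $\cD^2=2b^2+\E M$.
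\end{proof}

\section{Proof of the main theorems}\label{sec-proof}
We first take $\eps>0$. For an absolute constant $\eta\in(0,1/10)$, to be chosen below, we set
\begin{equation*}
\mu(A)=\min\{\cD(A),\eta R(A)\},\qquad\cV(A)=R(A)+\mu(A)=\min\{R+\cD,(1+\eta)R\}.
\end{equation*}
The function $\cV$ is $2$-Lipschitz.

\begin{lemma}\label{lem-step}
There are absolute constants $\eta,c_1,C_1>0$ such that, for small $\eps>0$ and $R>0$,
\begin{align}
\cV(A^+)&\ge e^{-\delta}\cV(A)+c_1\eps\mu(A)-C_1\eps|a|-C_1\sigma,\label{eq-stepV}\\
|a^+|&\le\tfrac12|a|+C_1\eps\mu(A)+C_1\sigma.\label{eq-stepa}
\end{align}
\end{lemma}

\begin{proof}
To prove \eqref{eq-stepV}, we bound both $(R+\cD)(A^+)$ and $(1+\eta)R(A^+)$ from below by its right-hand side.

Suppose that $\cD\le2\eta R$. The extreme eigenvalues of $\tilde A=e^{-\delta}H+E$ are then $b\pm e^{-\delta}R$, so $R(\tilde A)=e^{-\delta}R$ and $\cD(\tilde A)=\cD$. We fix $\eta$ so small that, for small $\eps$, \eqref{eq-planar-A} gives
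\begin{equation*}
|A^+-\tilde A|\le\tfrac1{16}\eps\cD+C\eps|a|+C\sigma.
\end{equation*}
Since $e^{-\delta}\le1-\eps/4$, we obtain
\begin{equation*}
(R+\cD)(A^+)\ge e^{-\delta}(R+\cD)+\tfrac18\eps\cD-C\eps|a|-C\sigma.
\end{equation*}
If instead $\cD>2\eta R$, then $R+\cD\ge\cV(A)+\eta R$. Lemma~\ref{lem-quadratic}(i) now gives
\begin{equation*}
(R+\cD)(A^+)\ge\cV(A)+\tfrac12\eta R-C\sigma.
\end{equation*}

Next suppose that $\cD\ge\eta R/2$. In coordinates adapted to $A$ we have $R(A^+)\ge\frac12(A^+_{11}-A^+_{22})$. By Lemma~\ref{lem-quadratic}(ii) and Proposition~\ref{prop-gap},
\begin{equation*}
R(A^+)\ge\Big(1-\frac\eps2+\frac{c_0\eta^2}{8}\eps-C\theta^{2/3}\eps-C\theta^{-1}\eps^2\Big)R-C\theta^{-1}(\eps|a|+\sigma).
\end{equation*}
We fix a small $\theta$ and recall that $e^{-\delta}=1-\eps/2+O(\eps^2)$. For small $\eps$ this gives
\begin{equation*}
R(A^+)\ge e^{-\delta}R+c\eps R-C\eps|a|-C\sigma.
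\end{equation*}
If instead $\cD<\eta R/2$, then $(1+\eta)R\ge\cV(A)+\frac12\eta R$, and Lemma~\ref{lem-quadratic}(i) gives
\begin{equation*}
(1+\eta)R(A^+)\ge\cV(A)+\tfrac14\eta R-C\sigma.
\end{equation*}
This proves \eqref{eq-stepV}.

The inequality \eqref{eq-stepa} follows from \eqref{eq-planar-a} when $\cD\le\eta R$, and from Lemma~\ref{lem-quadratic}(i) otherwise.
\end{proof}

\begin{lemma}[Growth of the averaged Hessian]\label{lem-growth}
There is an absolute constant $\eps_0>0$ such that, for $0<\eps<\eps_0$, every normalized solution satisfies $\|A(t)\|_{\mathrm{op}}\le Ce^{-\delta t}$ for all centers $y\in B_1$ and all $t\le0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-quadratic}(iii), we can fix an absolute constant $K$ such that, for small $\eps$,
\begin{equation}\label{eq-nondeg}
|A^+-A|\le\tfrac1{24}\eps R+C\sigma\qquad\text{whenever $|a|\ge KR$}.
\end{equation}
We define
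\begin{equation*}
\cW(t)=\cV(A(t))-4C_1\eps\min\{|a(t)|,KR(A(t))\}.
\end{equation*}
We take $\eps$ so small that $4C_1K\eps\le1/2$, and then $R/2\le\cW(t)\le2R$. We claim that
\begin{equation}\label{eq-W}
\cW(t+1)\ge e^{-\delta}\cW(t)-C\sigma\qquad\text{for $t\le-2$}.
\end{equation}
This is clear if $R=0$, so we assume $R>0$.

\medskip
\noindent\textit{(Case 1: $|a|\le KR$.)} Lemma~\ref{lem-step} gives
\begin{equation*}
\cW(t+1)\ge\cV(A^+)-4C_1\eps|a^+|\ge e^{-\delta}\cV(A)+(c_1-4C_1^2\eps)\eps\mu(A)-3C_1\eps|a|-C\sigma.
\end{equation*}
For small $\eps$ we have $4C_1^2\eps\le c_1$ and $3\le4e^{-\delta}$, so \eqref{eq-W} follows.

\medskip
\noindent\textit{(Case 2: $|a|>KR$.)} The function $\Psi=\cV-4C_1K\eps R$ is $3$-Lipschitz. We have $\cW(t)=\Psi(A)$ and $\cW(t+1)\ge\Psi(A^+)$. Hence \eqref{eq-nondeg} gives
\begin{equation*}
\cW(t+1)\ge\cW(t)-\tfrac18\eps R-C\sigma\ge(1-\eps/4)\cW(t)-C\sigma,
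\end{equation*}
which again implies \eqref{eq-W}.

\medskip
Now put $w(t)=1+e^{\delta t}\cW(t)$. Since $\sigma\le Ce^{t/2}(1+\cW(t))$, the claim yields
\begin{equation*}
(1-Ce^{t/2})\,w(t)\le w(t+1).
\end{equation*}
Choose an absolute constant $t_*\le-2$ with $Ce^{t_*/2}\le1/2$. On $[t_*,0]$ the function $w$ is bounded, because $|A(t)|\le Ce^{-t}$. For $t\le t_*$ we iterate the last inequality. The resulting product converges, so $w\le C$ for all $t\le0$.
\end{proof}

\begin{proposition}[H\"older estimate]\label{prop-holder}
If $0<\eps<\eps_0$, then every normalized solution satisfies $[Du(\cdot,0)]_{C^{0,\alpha^*}(B_1)}\le C$.
\end{proposition}

\begin{proof}
Let $g_t(y)=\E\big[Dv(y+e^tx,-\frac12e^{2t})\big]$. At the center $y$ we have $g_t(y)=e^ta(t)$ and $Dg_t(y)=A(t)$. By Lemma~\ref{lem-growth},
\begin{equation*}
|g_t(y)-g_t(y')|\le Ce^{-\delta t}|y-y'|\qquad\text{for $y,y'\in B_1$}.
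\end{equation*}
For $t\le-2$, Lemmas~\ref{lem-quadratic}(i) and \ref{lem-growth} give
\begin{equation*}
|g_{t+1}(y)-g_t(y)|\le Ce^t(\eps R+\sigma)\le Ce^{\alpha^*t}.
\end{equation*}
Since $g_t(y)\to Du(y,0)$ as $t\to-\infty$, summation yields $|Du(y,0)-g_t(y)|\le Ce^{\alpha^*t}$. If $|y-y'|\le e^{-2}$, we conclude by choosing $e^t=|y-y'|$. Otherwise we use $|Du|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\|Du\|_{L^\infty(B_1)}=1$. Let $x_0\in B_{1/2}$ and $\lambda=12\sqrt d$. The function $\lambda\big(u(x_0+x/\lambda)-u(x_0)\big)$ is a time-independent normalized solution. Proposition~\ref{prop-holder} gives
\begin{equation*}
|Du(x)-Du(x_0)|\le C(\lambda|x-x_0|)^{\alpha^*}
\end{equation*}
when $\lambda|x-x_0|<1$. For the other points $x\in B_{1/2}$, this inequality follows from $|Du|\le1$. This proves \eqref{eq-main}. Since $Du$ is locally bounded, applying \eqref{eq-main} on small balls gives $u\in C^{1,\alpha^*}_{\mathrm{loc}}(B_1)$.
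\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-parabolic}]
For $\kappa>0$, let $u^\kappa$ be the solution of
\begin{equation*}
u^\kappa_\tau=\Delta u^\kappa+\eps\,\frac{Du^\kappa\cdot D^2u^\kappa Du^\kappa}{|Du^\kappa|^2+\kappa^2}\qquad\text{in $Q_{3/4}$}
\end{equation*}
that agrees with $u$ on the parabolic boundary. By \cite{JS17}, $u^\kappa$ is smooth in $Q_{3/4}$ and converges uniformly to $u$ as $\kappa\to0$. Moreover,
\begin{equation*}
|u^\kappa|+|Du^\kappa|\le C(d,p)\big(\|u\|_{L^\infty(Q_1)}+\kappa\big)\qquad\text{in $Q_{5/8}$}.
\end{equation*}
The function $u^\kappa+\kappa x_{d+1}$ solves \eqref{eq-normalized} in dimension $d+1$. Around each point of $Q_{1/2}$, a parabolic dilation depending only on $d$ turns a multiple of it into a normalized solution. Since $\eps_0$ does not depend on the dimension, Proposition~\ref{prop-holder} applies. Letting $\kappa\to0$ finishes the proof.
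\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-singular}]
Now $\eps<0$. Put $c_d=2/(d+2)$ and fix $\kappa\in(0,c_d/4)$. In this proof the constants, and the required smallness of $|\eps|$, may depend on $d$ and $\kappa$. In particular, $R$ is comparable to $|A|$. We consider time-independent normalized solutions and the center $y=0$.

By Lemma~\ref{lem-quadratic}(i), we have $1+|A|\le e^{1/4}(1+|A^+|)$ when $-t$ is large and $|\eps|$ is small. Hence
\begin{equation}\label{eq-crude}
|A(t)|\le Ce^{-t/4},\qquad\sigma\le Ce^{t/4}.
\end{equation}
With a small fixed $\theta$, Lemma~\ref{lem-quadratic}(ii) then gives
\begin{equation}\label{eq-flow}
\big|A^+-A-|\eps|\Pi_2N_A\big|\le\kappa|\eps||A|+C|\eps||a|+Ce^{t/4}.
\end{equation}

\medskip
\noindent\textit{The lower bound.} After a translation and a scaling, we may assume that $u$ is normalized and $Du(0)=0$. Since $u$ does not depend on time, $\Delta U=-\eps S-F$. Also $\tr A=\Delta U-\Delta Z$, with $Z$ as in Lemma~\ref{lem-quadratic}. Thus \eqref{eq-Z} gives $|\tr A|\le C(|\eps||A|+e^{t/4})$.

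The function $A\mapsto A:\Pi_2N_A$ is continuous and homogeneous of degree two. Therefore Proposition~\ref{prop-sharp} implies
\begin{equation*}
A:\Pi_2N_A\ge(c_d-\kappa)|A|^2-C|A||\tr A|.
\end{equation*}
Taking the inner product of the matrix in \eqref{eq-flow} with $A/|A|$, we obtain
\begin{equation*}
|A^+|\ge\big(1+(c_d-3\kappa)|\eps|\big)|A|-C_2|\eps||a|-Ce^{t/4}.
\end{equation*}
Let $\beta=(c_d-4\kappa)|\eps|\le1/8$ and $W(t)=|A(t)|-2C_2|\eps||a(t)|$. The last inequality and Lemma~\ref{lem-quadratic}(i) give $W(t+1)\ge e^\beta W(t)-Ce^{t/4}$. By iteration,
\begin{equation}\label{eq-A-singular}
|A(t)|\le Ce^{\beta t}+2C_2|\eps||a(t)|.
\end{equation}

Next consider $g(t)=e^ta(t)$, which tends to $Du(0)=0$ as $t\to-\infty$. Lemma~\ref{lem-quadratic}(i) gives
\begin{equation*}
|g(t+1)-g(t)|\le Ce^t\big(|\eps||A(t)|+e^{t/4}\big).
\end{equation*}
By \eqref{eq-crude}, this implies $|g(t)|\le Ce^{3t/4}$. By \eqref{eq-A-singular}, it also implies
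\begin{equation*}
|g(t+1)|\le e^{1/2}|g(t)|+Ce^{(1+\beta)t}.
\end{equation*}
We iterate this from $t-j$ to $t$ and let $j\to\infty$. Since $e^{j/2}g(t-j)\to0$, we find $|g(t)|\le Ce^{(1+\beta)t}$. Thus $|a|+|A|\le Ce^{\beta t}$, and \eqref{eq-Z} gives $\wn{DU}\le Ce^{\beta t}$.

It follows that $\fint_{B_r}|Du|\le Cr^{1+\beta}$ for small $r$. The interior estimate $\sup_{B_{r/2}}|Du|\le C\fint_{B_r}|Du|$ for $p$-harmonic functions now shows that $\alpha_{\mathrm{crit}}(d,p)\ge1+\beta$. We let $p\to2^-$ and then $\kappa\to0$.

\medskip
\noindent\textit{The upper bound.} By adding a dummy variable, it suffices to treat $d=2k$. Put $J=\operatorname{diag}(I_k,-I_k)$ and $A_0=J/(14\sqrt d)$. Let $u_p$ be the $p$-harmonic function in $B_{7\sqrt d}$ with boundary values $P_{A_0}$. By uniqueness, $u_p$ is invariant under $O(k)\times O(k)$ and changes sign when the two factors $\R^k$ are exchanged. As $p\to2$, $u_p\to P_{A_0}$ in $C^1_{\mathrm{loc}}$. So $u_p$ is a normalized solution for $p$ near $2$, and $Du_p(0)=0$.

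By symmetry, $a(t)=0$, and both $A(t)$ and $\Pi_2N_{A(t)}$ are multiples of $J$. The equality case of Proposition~\ref{prop-sharp} then gives $\Pi_2N_A=c_dA$. Let $\beta'=(c_d+\kappa)|\eps|\le1/8$ and $w(t)=e^{-\beta't}|A(t)|$. By \eqref{eq-flow}, $w(t+1)\le w(t)+Ce^{t/8}$. Hence, for every $t_1\le-2$,
\begin{equation*}
w(t_1-j)\ge|A(t_1)|-C_3e^{t_1/8}\qquad\text{for all $j\ge0$},
\end{equation*}
where $C_3$ does not depend on $p$. For $p=2$ we have $A(t)\to A_0$ as $t\to-\infty$. We can therefore fix $t_1$ such that the right-hand side is positive for $p=2$, and then also for all $p$ near $2$.

If $|Du_p(x)|=O(|x|^\alpha)$, then $|A(t)|\le C\|DU(t)\|=O(e^{(\alpha-1)t})$. The lower bound on $w$ forces $\alpha\le1+\beta'$. We again let $p\to2^-$ and then $\kappa\to0$.
\end{proof}

\appendix
\section{A sharp lower bound for trace-free matrices}\label{sec-appendix}
For trace-free $A$, \cite[Proposition~A.2]{LL26} states that $A:\Pi_2N_A\le\frac12|A|^2$. We prove a bound in the opposite direction.

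\begin{proposition}\label{prop-sharp}
Let $A$ be a symmetric $d\times d$ matrix with $\tr A=0$. Then
\begin{equation*}
A:\Pi_2N_A\ge\frac{2}{d+2}|A|^2.
\end{equation*}
Equality holds if $A^2$ is a multiple of the identity.
\end{proposition}

\begin{proof}
We may assume that $|A|=1$. All averages below are taken over $\omega\in\mathbb S^{d-1}$. Put
\begin{equation*}
\xi=A\omega,\qquad\psi=A\xi-N_A\xi,\qquad B=\fint\frac{|\psi|^2}{|\xi|^2}=\fint\Big(\frac{|A\xi|^2}{|\xi|^2}-N_A^2\Big).
\end{equation*}
The identity in \cite[Lemma~5.3]{LL26} states that $d\fint(\omega\cdot\xi)N_A=2B$. Since $N_A$ is homogeneous of degree zero and $\tr A=0$, the left-hand side equals $A:\Pi_2N_A$. We must therefore show that $B\ge1/(d+2)$.

The vector $\psi$ is orthogonal to $\xi$. Hence
\begin{equation*}
|\xi|^2-(\omega\cdot\xi)N_A=\psi\cdot\omega\le\frac{|\psi|}{|\xi|}\big(|\xi|^2-(\omega\cdot\xi)^2\big)^{1/2}.
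\end{equation*}
We average this inequality, using $\fint|\xi|^2=\frac1d$ and $\fint(\omega\cdot\xi)^2=\frac{2}{d(d+2)}$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\frac{1-2B}{d}\le\Big(\frac{B}{d+2}\Big)^{1/2}.
\end{equation*}
If $B<1/(d+2)$, then the left-hand side is larger than $1/(d+2)$ and the right-hand side is smaller, which is impossible.

If $A^2$ is a multiple of the identity, then $N_A=\omega\cdot\xi$. In that case $A:\Pi_2N_A=d\fint(\omega\cdot\xi)^2=2/(d+2)$.
\end{proof}

\end{document}
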